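\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[english]{babel}

\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\cM}{{\cal M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cov}{\mathop{\rm Cov}}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\finpreuve}{\hspace{\fill}$\Box$}
\newcommand{\NB}{\par\medskip\noindent{\bf Remark: }}

\newtheorem{theo}{Theorem}[section]
\newtheorem{pr}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title{{\bf A short proof of the limit theorem for random walk in weakly dependent random scenery}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Take a centered random walk $S$ on $\bbZ$ with finite variance, and an independent stationary scenery $\xi$. Guillotin-Plantard and Prieur showed that if $\xi$ is weakly dependent, then the sums
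$$\Sigma_n=\xi_{S_0}+\cdots+\xi_{S_n},$$
normalized by $n^{3/4}$, converge as a process to a multiple of the Kesten--Spitzer process. We give a short proof that needs neither the local times of the walk nor a central limit theorem for weighted sums. The scenery is replaced by a moving average. The error is a coboundary, which is bounded by summing a geometric series, and what remains converges by the continuous mapping theorem. The proof also weakens the assumption on the scenery.
\end{abstract}

\section{Introduction}

Let $X_1,X_2,\ldots$ be independent and identically distributed (i.i.d.) integer-valued random variables, and put
$$S_0=0,\qquad S_n=X_1+\cdots+X_n .$$
Each site $x\in\bbZ$ carries a real random variable $\xi_x$, and the scenery $\xi=(\xi_x)_{x\in\bbZ}$ is independent of the walk. The total collected by the walk up to time $n$,
$$\Sigma_n=\sum_{k=0}^n\xi_{S_k},$$
is called the random walk in random scenery. When the steps and the scenery are centered with finite variance and the scenery is i.i.d., Kesten and Spitzer (1979) and Borodin (1979) found that $\Sigma_n$ has order $n^{3/4}$. The limit is the integral of a Brownian local time against an independent white noise.

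Several authors have treated dependent sceneries. P\`ene (2006) obtained the limit law of $n^{-3/4}\Sigma_n$ for the simple walk under fourth moment and decorrelation assumptions. Guillotin-Plantard and Prieur (2010) proved the functional theorem for $\theta_2$-weakly dependent sceneries, and that is the result considered here. They condition on the walk, truncate the scenery, and prove a central limit theorem for weighted sums by a recursive blocking argument of Utev. They also need several estimates on the local times and self-intersections of the walk, which rest on a local limit theorem. They point out that a method of Cadre (1995), based on convergence of stochastic integrals, covers martingale difference sceneries.

The closest earlier work is that of Dombry and Guillotin-Plantard (2009), who separate the walk from the scenery. They prove convergence in law in $L^p(\bbR)$ of the rescaled local times, using a criterion of de Acosta and moment estimates of Kesten and Spitzer. They then integrate these local times against random measures built from the scenery. For weakly dependent sceneries they quote the required central limit theorem from a companion paper of Guillotin-Plantard and Prieur. For Brownian motion in a mixing potential, Pardoux and Piatnitski (2006) also start from the invariance principle for the primitive of the potential, and use It\^o's formula.

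Our aim is to show that the local times of the walk can be left out altogether. Replace $\xi_x$ by the mean of $\xi_x,\ldots,\xi_{x+m-1}$, where $m\approx\eps\sqrt n$. The resulting sum is an ordinary integral involving two rescaled paths, the walk and the partial sums of the scenery, and it is a continuous function of them. The difference between the two sceneries is a coboundary, and it contributes $O(nm)=O(\eps n^{3/2})$ to the second moment. This one estimate gives both the finite-dimensional convergence and the tightness.

The individual devices are known. Writing a sequence minus its moving average as a coboundary is the classical step in proofs of the mean ergodic theorem. Smoothing of the scenery appears in large deviation theory (Asselah and Castell, 2003; Gantert, K\"onig and Shi, 2007). Our coboundary estimate is a variance bound of the type of Kipnis and Varadhan (1986); for related spectral computations see Gu and Bal (2014) and Cohen and Conze (2019). The invariance principle for the scenery comes from the martingale decomposition of Gordin (1969). Our contribution is to combine these so that only textbook limit theorems are needed. In particular, we do not assume the theorem of Kesten and Spitzer.

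Section \ref{def} defines the dependence coefficients and Section \ref{res} states the results. The key estimate is proved in Section \ref{cob}. Section \ref{examples} contains two examples, and Section \ref{proofs} completes the proofs.

\section{Weak dependence conditions}\label{def}

The coefficients are those of Dedecker {\it et al.} (2007). Let $\tilde\Lambda_l$ be the set of functions $f:\bbR^l\to\bbR$ such that $|f(x)-f(y)|\leq\sum_{i=1}^l|x_i-y_i|$ for all $x,y$.

\begin{defn}
Let $(\xi_i)_{i\in\bbZ}$ be square integrable and let $\cM_i=\sigma(\xi_j,\ j\leq i)$. For $n\geq1$, set
$$\theta_2(n)=\sup\ \frac1l\,\big\|\bbE\big(f(\xi_{j_1},\ldots,\xi_{j_l})\,|\,\cM_i\big)-\bbE f(\xi_{j_1},\ldots,\xi_{j_l})\big\|_2 ,$$
where the supremum runs over $l\geq1$, $f\in\tilde\Lambda_l$ and integers $i+n\leq j_1<\cdots<j_l$.
\end{defn}

For a centered sequence, the choice $l=1$, $f(x)=x$ gives
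\begin{equation}\label{proj}
\|\bbE(\xi_{i+n}\,|\,\cM_i)\|_2\leq\theta_2(n).
\end{equation}

\section{Model and results}\label{res}

From now on the steps $X_i$ are centered and square integrable, and the scenery is centered and independent of the walk. The walk has property $({\bf P})$ if, for some $q\geq1$, every integer can be reached with positive probability by the walk whose steps are conditioned to lie in $[-q,q]$. We use only the following consequence:
\begin{equation}\label{one}
p:=\bbP(S_r=1)>0\quad\mbox{for some } r\geq1 .
\end{equation}

Let $B$ be a Brownian motion with $\bbE B_1^2=\bbE X_1^2$. Its local time $L_t(x)$ is almost surely continuous and compactly supported in $x$, and it satisfies the occupation formula
$$\int_0^tf(B_s)\,ds=\int_\bbR f(x)L_t(x)\,dx$$
for continuous $f$ (Revuz and Yor, 1999, Chapter VI). Let $(Z(x))_{x\in\bbR}$ be a two-sided standard Brownian motion independent of $B$. The Kesten--Spitzer process is the continuous version of
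$$\Delta_t=\int_\bbR L_t(x)\,dZ(x),\qquad t\geq0 .$$
Given $B$, this is a Wiener integral. We write $\stackrel{\cal D}{\Longrightarrow}$ for convergence in law in the Skorohod space ${\cal D}([0,\infty),\bbR)$, and $[\cdot]$ for the integer part. Here is the theorem to be proved.

\begin{theo}\label{main} {\bf [Guillotin-Plantard and Prieur (2010)]}
Suppose that
\begin{itemize}
\item[$(A_0)$] $S$ has property $({\bf P})$;
\item[$(A_1)$] $\xi$ is stationary and square integrable;
\item[$(A_2)$] $\theta_2\leq g$, where $x\mapsto x^{3/2}g(x)$ is non-increasing and $\sum_{i\geq0}2^{3i/2}g(2^{i\gamma})<\infty$ for some $0<\gamma<1$.
\end{itemize}
Then, with $\sigma^2=\sum_{i\in\bbZ}\bbE(\xi_0\xi_i)$,
\begin{equation}\label{conv}
\big(n^{-3/4}\Sigma_{[nt]}\big)_{t\geq0}\ \stackrel{\cal D}{\Longrightarrow}\ (\sigma\Delta_t)_{t\geq0}.
\end{equation}
\end{theo}

We deduce it from a statement that involves only the partial sums of the scenery. Define $w:\bbR\to\bbR$ by
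$$w(0)=0,\qquad w(x+1)-w(x)=\xi_x\quad(x\in\bbZ),$$
with linear interpolation between integers.

\begin{theo}\label{transfer}
Suppose that $(A_0)$ and $(A_1)$ hold, and that for some $K<\infty$ and $\sigma\geq0$,
\begin{itemize}
\item[$(H_1)$] $\bbE\, w(m)^2\leq Km$ for all integers $m\geq1$;
\item[$(H_2)$] as the integer $N$ tends to infinity, $(N^{-1/2}w(Nx))_{x\geq0}$ converges in law in ${\cal C}([0,\infty))$ to $\sigma$ times a standard Brownian motion.
\end{itemize}
Then (\ref{conv}) holds.
\end{theo}

\NB Assumption $(A_2)$ gives $\theta_2(n)\leq g(1)n^{-3/2}$, and therefore
\begin{equation}\label{summable}
\sum_{n\geq1}\theta_2(n)<\infty .
\end{equation}
Lemma \ref{scenery} below derives $(H_1)$ and $(H_2)$ from (\ref{summable}). So Theorem \ref{main} remains true with (\ref{summable}) in place of $(A_2)$.

\NB Guillotin-Plantard and Prieur take $B$ standard, which corresponds to the normalization $\bbE X_1^2=1$. For other variances, Brownian scaling shows that our $\Delta$ has the law of theirs multiplied by $(\bbE X_1^2)^{-1/4}$. This factor has to be understood in their statement.

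\section{Properties of the sums along the random walk}\label{cob}

In this section $I$ is a set of $n\geq 1$ consecutive non-negative integers, and $c=8r/p$ with $r,p$ as in (\ref{one}).

\begin{pr}\label{key}
If $(G_x)_{x\in\bbZ}$ is a real, stationary, square integrable sequence independent of $S$, then
$$\bbE\Big(\sum_{k\in I}(G_{S_k+1}-G_{S_k})\Big)^2\leq c\,n\,\bbE G_0^2 .$$
\end{pr}

\noindent{\bf Proof:}
By Herglotz's theorem, $\bbE(G_xG_y)=\int e^{iu(x-y)}\nu(du)$ for a measure $\nu$ on $(-\pi,\pi]$ of total mass $\bbE G_0^2$. Conditioning on $S$, we see that the left-hand side equals
\begin{equation}\label{spec}
\int|e^{iu}-1|^2\ \bbE\Big|\sum_{k\in I}e^{iuS_k}\Big|^2\,\nu(du).
\end{equation}
Fix $u\neq0$ and write $\phi=\bbE e^{iuX_1}$. By (\ref{one}),
$$\frac p2\,|e^{iu}-1|^2=p(1-\cos u)\leq\bbE(1-\cos uS_r)=\re(1-\phi^r)\leq r|1-\phi| .$$
In particular $\phi\neq1$. Expanding the square and summing the geometric series gives
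$$\bbE\Big|\sum_{k\in I}e^{iuS_k}\Big|^2=n+2\re\sum_{0\leq k<l<n}\phi^{l-k}
=2\re\sum_{l=1}^n\frac{1-\phi^l}{1-\phi}-n\leq\frac{4n}{|1-\phi|}.$$
So the integrand in (\ref{spec}) is at most $cn$. \finpreuve

\medskip

For an integer $m\geq1$, define the averaged scenery
$$\xi^{(m)}_x=\frac{\xi_x+\cdots+\xi_{x+m-1}}{m}=\frac{w(x+m)-w(x)}{m}.$$

\begin{pr}\label{smooth}
Under $(A_0)$, $(A_1)$ and $(H_1)$:
\begin{itemize}
\item[(i)] $\big\|\sum_{k\in I}(\xi^{(m)}_{S_k}-\xi_{S_k})\big\|_2^2\leq cKnm$ for every $m\geq1$;
\item[(ii)] $\big\|\sum_{k\in I}\xi_{S_k}\big\|_2\leq Cn^{3/4}$, where $C=\sqrt K(1+\sqrt{2c})$.
\end{itemize}
\end{pr}

\noindent{\bf Proof:}
The stationary sequence $G_x=\frac1m\sum_{j=0}^{m-1}(w(x+j)-w(x))$ satisfies
$$G_{x+1}-G_x=\xi^{(m)}_x-\xi_x,\qquad\|G_0\|_2\leq\sqrt{Km}.$$
Hence (i) follows from Proposition \ref{key}. By stationarity and independence, $\|\xi^{(m)}_{S_k}\|_2=\|w(m)\|_2/m\leq\sqrt{K/m}$. The norm in (ii) is therefore at most $n\sqrt{K/m}+\sqrt{cKnm}$. Now take $m=\lceil\sqrt n\,\rceil\leq2\sqrt n$. \finpreuve

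\section{Examples}\label{examples}

This section is not used in the proofs.

\subsection{Example 1: coboundaries}
Let $\xi_x=G_{x+1}-G_x$, with $G$ as in Proposition \ref{key}. Then $\|\Sigma_n\|_2=O(\sqrt n)$, so such a scenery is negligible on the scale $n^{3/4}$. This corrects a side remark to the contrary in Section 3 of the 2008 preprint version of Guillotin-Plantard and Prieur (2010). Their theorem does not depend on that remark.

\subsection{Example 2: the Maxwell--Woodroofe condition}
Let $\xi$ be stationary, ergodic, centered and square integrable, with
$$\sum_{m\geq1}m^{-3/2}\,\|\bbE(\xi_1+\cdots+\xi_m\,|\,\cM_0)\|_2<\infty .$$
Peligrad and Utev (2005) proved that $(H_1)$ and $(H_2)$ then hold, with $\sigma^2=\lim_m\bbE\, w(m)^2/m$. Theorem \ref{transfer} gives (\ref{conv}) for these sceneries, with no assumption of absolutely summable covariances.

\section{Proof of Theorems \ref{main} and \ref{transfer}}\label{proofs}

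Besides Donsker's theorem and the continuous mapping theorem, we use three results from Billingsley (1999).
\begin{itemize}
\item[(B1)] (Theorem 3.2.) Let $U_n$, $U_n^\eps$, $U^\eps$, $U$ be random vectors. Suppose that $U_n^\eps\to U^\eps$ in law for each $\eps>0$, that $U^\eps\to U$ in law as $\eps\to0$, and that $\lim_{\eps\to0}\limsup_n\bbE|U_n-U_n^\eps|^2=0$. Then $U_n\to U$ in law.
\item[(B2)] (Theorems 13.5 and 16.7.) Suppose that the finite-dimensional distributions of c\`adl\`ag processes $Y_n$ converge to those of a continuous process $Y$. Suppose also that, for some constant $C'$, all $n$ and all $t_1\leq t\leq t_2$,
\begin{equation}\label{tight}
\bbE\big(|Y_n(t)-Y_n(t_1)|\,|Y_n(t_2)-Y_n(t)|\big)\leq C'(t_2-t_1)^{3/2}.
\end{equation}
Then $Y_n\stackrel{\cal D}{\Longrightarrow}Y$.
\item[(B3)] (Theorem 18.3.) A stationary ergodic sequence $(d_i)$ of square integrable martingale differences satisfies the invariance principle $(H_2)$, with $\sigma^2=\bbE d_0^2$.
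\end{itemize}

Theorem \ref{main} follows from Theorem \ref{transfer} and the next lemma.

\begin{lem}\label{scenery}
Under $(A_1)$ and (\ref{summable}), the series $\sigma^2=\sum_{i\in\bbZ}\bbE(\xi_0\xi_i)$ converges absolutely, and $(H_1)$ and $(H_2)$ hold with this $\sigma$.
\end{lem}

We first prove Theorem \ref{transfer}, by checking the two hypotheses of (B2) for $Y_n(t)=n^{-3/4}\Sigma_{[nt]}$. The lemma is proved afterwards.

\bigskip
\noindent{\bf Finite-dimensional distributions:}\\*
Fix $\eps>0$ and put
$$m=\lceil\eps\sqrt n\,\rceil,\qquad\eps_n=\frac m{\sqrt n},\qquad\tau_n(t)=\frac{[nt]+1}{n},\qquad
Y_n^\eps(t)=n^{-3/4}\sum_{k=0}^{[nt]}\xi^{(m)}_{S_k}.$$
Then $\eps_n\to\eps$ and $\tau_n(t)\to t$.

\medskip
\noindent{\bf Step 1: the cost of averaging.}
By Proposition \ref{smooth} (i),
\begin{equation}\label{cost}
\bbE|Y_n(t)-Y_n^\eps(t)|^2\leq cK\,\tau_n(t)\,\eps_n\xrightarrow[n\to\infty]{}cKt\eps .
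\end{equation}

\medskip
\noindent{\bf Step 2: the limit $n\to\infty$.}
Let $B_n(s)=S_{[ns]}/\sqrt n$ and $W_n(x)=n^{-1/4}w(x\sqrt n)$. Donsker's theorem gives $B_n\stackrel{\cal D}{\Longrightarrow}B$.

By stationarity, $(H_2)$ also gives $W_n\to\sigma Z$ in law in ${\cal C}(\bbR)$. Indeed, let $A\geq1$ be an integer, $N=\lceil\sqrt n\,\rceil$, $\rho=\sqrt n/N$ and $V_N(y)=N^{-1/2}w(Ny)$. Shifting the scenery by $AN$ shows that on $[-A,A]$ the process $W_n$ has the law of
$$x\mapsto\rho^{-1/2}\big(V_N(A+\rho x)-V_N(A)\big).$$
Since $\rho\to1$, this converges in law to $\sigma Z$ on $[-A,A]$. By independence, $(B_n,W_n)$ converges in law to $(B,\sigma Z)$.

For $s\in[k/n,(k+1)/n)$ we have $W_n(B_n(s)+\eps_n)-W_n(B_n(s))=n^{-1/4}m\,\xi^{(m)}_{S_k}$. This yields the exact formula
$$Y_n^\eps(t)=\frac1{\eps_n}\int_0^{\tau_n(t)}\big(W_n(B_n(s)+\eps_n)-W_n(B_n(s))\big)\,ds .$$
If the paths $B_n$ and $W_n$ converge locally uniformly to continuous limits, then so does the integrand. Skorohod convergence to a continuous path is locally uniform, so the continuous mapping theorem applies. Jointly for any finite set of times $t$, it gives convergence in law of $Y_n^\eps(t)$ to $\sigma\Delta_t^\eps$, where
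$$\Delta_t^\eps=\frac1\eps\int_0^t\big(Z(B_s+\eps)-Z(B_s)\big)\,ds .$$

\medskip
\noindent{\bf Step 3: the limit $\eps\to0$.}
The function $L_t^\eps(x)=\eps^{-1}\int_{x-\eps}^xL_t(y)\,dy$ is continuously differentiable and compactly supported. The occupation formula and an integration by parts give
$$\Delta_t^\eps=\int_\bbR\frac{Z(y+\eps)-Z(y)}{\eps}\,L_t(y)\,dy=-\int_\bbR Z(x)\,(L_t^\eps)'(x)\,dx=\int_\bbR L_t^\eps(x)\,dZ(x).$$
Given $B$, the variable $\Delta_t^\eps-\Delta_t$ is therefore centered Gaussian with variance $\int(L_t^\eps-L_t)^2\,dx$. This variance tends to $0$ almost surely, because $L_t$ is continuous with compact support. Hence $\Delta_t^\eps\to\Delta_t$ in probability.

\medskip
By (B1), the three steps show that the finite-dimensional distributions of $Y_n$ converge to those of $\sigma\Delta$.

\bigskip
\noindent{\bf Tightness:}\\*
We check (\ref{tight}). If $t_2-t_1<1/n$, one of the two increments is zero. Otherwise each increment of $\Sigma$ involved has at most $[nt_2]-[nt_1]\leq2n(t_2-t_1)$ terms. The Cauchy--Schwarz inequality and Proposition \ref{smooth} (ii) then give (\ref{tight}) with $C'=2^{3/2}C^2$. By (B2), Theorem \ref{transfer} is proved. \finpreuve

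\bigskip
\noindent{\bf Proof of Lemma \ref{scenery}:}\\*
By (\ref{proj}), $|\bbE(\xi_0\xi_k)|\leq\|\xi_0\|_2\,\theta_2(k)$ for $k\geq1$, so $K=\sum_{k\in\bbZ}|\bbE(\xi_0\xi_k)|$ is finite. The identity
$$\bbE\, w(m)^2=\sum_{|k|<m}(m-|k|)\,\bbE(\xi_0\xi_k)$$
gives $(H_1)$, and also $\bbE\, w(m)^2/m\to\sigma^2$.

Next, $\xi$ is ergodic. For bounded $f_1,f_2\in\tilde\Lambda_l$ and $n\geq l$, conditioning on $\cM_l$ gives
$$\big|\Cov\big(f_1(\xi_1,\ldots,\xi_l),f_2(\xi_{n+1},\ldots,\xi_{n+l})\big)\big|\leq\|f_1\|_\infty\,l\,\theta_2(n+1-l)\xrightarrow[n\to\infty]{}0 .$$
Bounded Lipschitz functions of finitely many coordinates are dense in $L^2$ of the law of $\xi$. So the shift is mixing, hence ergodic.

Following Gordin (1969), set
$$h_i=\sum_{k\geq0}\bbE(\xi_{i+k}\,|\,\cM_{i-1}),\qquad d_i=\xi_i+h_{i+1}-h_i .$$
The series converges in $L^2$ by (\ref{proj}) and (\ref{summable}). Both $h_i$ and $d_i$ are fixed functions of the scenery shifted by $i$, so both sequences are stationary and ergodic. Moreover $d_i$ is $\cM_i$-measurable, and $\bbE(d_i\,|\,\cM_{i-1})=0$ because $\bbE(\xi_i+h_{i+1}\,|\,\cM_{i-1})=h_i$. Summing gives
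$$w(m)=d_0+\cdots+d_{m-1}+h_0-h_m ,$$
whence $\bbE d_0^2=\lim_m\bbE\, w(m)^2/m=\sigma^2$. Finally, since $h_0\in L^2$, for every integer $T\geq1$ and every $\delta>0$,
$$\bbP\Big(\max_{0\leq m\leq NT}|h_m|>\delta\sqrt N\Big)\leq(NT+1)\,\bbP(h_0^2>\delta^2N)\xrightarrow[N\to\infty]{}0 .$$
So $(H_2)$ follows from (B3) applied to $(d_i)$. This proves the lemma, and with it Theorem~\ref{main}. \finpreuve

\begin{thebibliography}{99}

\bibitem{AC} Asselah, A. and Castell, F. (2003). Large deviations for Brownian motion in a random scenery. {\it Probab. Theory Related Fields} {\bf 126}, 497--527.

\bibitem{Bil} Billingsley, P. (1999). {\it Convergence of Probability Measures}, 2nd edition. Wiley.

\bibitem{Bor} Borodin, A. N. (1979). A limit theorem for sums of independent random variables defined on a recurrent random walk. {\it Dokl. Akad. Nauk SSSR} {\bf 246}, 786--787.

\bibitem{Cad} Cadre, B. (1995). Ph.D. thesis, Universit\'e de Rennes 1. Cited after \cite{GPP}.

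\bibitem{CC} Cohen, G. and Conze, J.-P. (2019). On the quenched functional CLT in 2d random sceneries, examples. arXiv:1908.03777.

\bibitem{Ded} Dedecker, J., Doukhan, P., Lang, G., Le\'on, J. R., Louhichi, S. and Prieur, C. (2007). {\it Weak Dependence: With Examples and Applications}. Lecture Notes in Statistics {\bf 190}, Springer.

\bibitem{DGP} Dombry, C. and Guillotin-Plantard, N. (2009). A functional approach for random walks in random sceneries. {\it Electron. J. Probab.} {\bf 14}, 1495--1512.

\bibitem{GKS} Gantert, N., K\"onig, W. and Shi, Z. (2007). Annealed deviations of random walk in random scenery. {\it Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 43}, 47--76.

\bibitem{Gor} Gordin, M. I. (1969). The central limit theorem for stationary processes. {\it Soviet Math. Dokl.} {\bf 10}, 1174--1176.

\bibitem{GB} Gu, Y. and Bal, G. (2014). An invariance principle for Brownian motion in random scenery. {\it Electron. J. Probab.} {\bf 19}. arXiv:1306.6386.

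\bibitem{GPP} Guillotin-Plantard, N. and Prieur, C. (2010). Limit theorem for random walk in weakly dependent random scenery. {\it Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 46}, 1178--1194. We follow the 2008 preprint version, arXiv:0807.3441.

\bibitem{KS} Kesten, H. and Spitzer, F. (1979). A limit theorem related to a new class of self-similar processes. {\it Z. Wahrsch. Verw. Gebiete} {\bf 50}, 5--25.

\bibitem{KV} Kipnis, C. and Varadhan, S. R. S. (1986). Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions. {\it Comm. Math. Phys.} {\bf 104}, 1--19.

\bibitem{PP} Pardoux, E. and Piatnitski, A. (2006). Homogenization of a singular random one dimensional PDE. {\it GAKUTO Internat. Ser. Math. Sci. Appl.} {\bf 24}, 291--303.

\bibitem{PU} Peligrad, M. and Utev, S. (2005). A new maximal inequality and invariance principle for stationary sequences. {\it Ann. Probab.} {\bf 33}, 798--815.

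\bibitem{Pen} P\`ene, F. (2006). A limit theorem for a random walk in a stationary scenery coming from a hyperbolic dynamical system. arXiv:math/0601735.

\bibitem{RY} Revuz, D. and Yor, M. (1999). {\it Continuous Martingales and Brownian Motion}, 3rd edition. Springer.

\end{thebibliography}

\end{document}
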